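# Involutions and the asymptotic Hecke algebra: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** In [L5] Lusztig constructs a module over the asymptotic Hecke algebra $J$ whose basis is indexed by the twisted involutions of a Weyl group or an affine Weyl group. His proof depends on a comparison [L5, 1.1(b)] between the structure constants of the Hecke module of [LV1] and those of triple products in the Hecke algebra. For this he appeals to the construction of that module by $l$-adic sheaves. In [LV2] Lusztig and Vogan replace the sheaves by Soergel bimodules, at the price of two sections (§4, §5) of exact sequences and trace computations.

Here we give a complete proof of the theorem, comparison included, in which those two sections are replaced by the short calculation 2.1–2.3. Apart from what is needed to state the theorem, we quote only the basic properties of $J$ (0.3) and of Soergel bimodules (1.1). None of these concerns twisted involutions.

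**0.2.** Throughout, $(W,S)$ is a Weyl group or an irreducible affine Weyl group, $l$ is its length function, and $x\mapsto x^*$ is an automorphism of $(W,S)$ whose square is the identity. Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and $u=v^2$.

We use two Hecke algebras over $\mathcal A$. The algebra $\mathcal H$ has standard basis $(\dot T_x)$, with $(\dot T_s+1)(\dot T_s-u)=0$. The algebra $\mathfrak H$ has standard basis $(T_x)$, with $(T_s+1)(T_s-u^2)=0$. Let $\Phi:\mathcal H\to\mathfrak H$ be the ring homomorphism with $\Phi(v)=u$ and $\Phi(\dot T_x)=T_x$. The bar-invariant bases of [KL] are
$$\dot c_x=v^{-l(x)}\sum_{y\le x}P_{y,x}(u)\dot T_y,\qquad c_x=\Phi(\dot c_x),$$
where $P_{x,x}=1$ and $2\deg P_{y,x}<l(x)-l(y)$ for $y<x$. Write $\dot c_x\dot c_y=\sum_z\dot h_{x,y,z}\dot c_z$, and write $x\sim y$ when $x,y$ lie in the same two-sided cell.

**0.3.** Let $a(z)$ be the largest degree of $\dot h_{x,y,z}$ as $x,y$ vary, and let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{a(z)}$ in $\dot h_{x,y,z}$. The following facts are from [L1], [L2].

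(a) *If $\dot h_{x,y,z}\ne0$ then $a(x)\le a(z)$ and $a(y)\le a(z)$. The function $a$ is constant on two-sided cells.*

(b) *If $\gamma_{x,y,z^{-1}}\ne0$ then $x\sim y\sim z$.*

(c) *The rule $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$ makes $J=\bigoplus_{x\in W}\mathbb Zt_x$ an associative ring. Its unit is $\sum_{d\in\mathcal D}t_d$, where $\mathcal D$ is a finite set of involutions stable under $*$.*

**0.4.** Put $\mathbf I=\{w\in W: w^*=w^{-1}\}$. For $s\in S$, the set $\mathbf I$ is partitioned into *$s$-pairs* $(y,z)$ with $y<sy$. The difference $k=l(z)-l(y)$ is $1$ or $2$: either $z=sy=ys^*$ and $k=1$, or $sy\ne ys^*$, $z=sys^*$ and $k=2$.

The $\mathfrak H$-module $M$ of [LV1], [L4] has an $\mathcal A$-basis $(a_w)_{w\in\mathbf I}$. In terms of $c_s=u^{-1}(T_s+1)$, its defining formulas read
$$\begin{aligned}
&k=1:&c_sa_y&=(1+u^{-1})(a_y+a_z),&c_sa_z&=(u-1)(a_y+a_z);\\
&k=2:&c_sa_y&=u^{-1}(a_y+a_z),&c_sa_z&=u(a_y+a_z).
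\end{aligned}\tag{a}$$
By induction on length, $a_1$ generates $M$ after scalars are extended to $\mathbb Q(v)$. So there is at most one map $M\to M$ which is antilinear for $v\mapsto v^{-1}$, commutes with every $c_s$, and fixes $a_1$. The bar operator of [L4, 0.2] is such a map.

Let $\mathcal L=\sum_{y\in\mathbf I}\mathbb Z[v^{-1}]v^{-l(y)}a_y$. By [L4, 0.4], each $w\in\mathbf I$ determines a bar-invariant element $A_w\in v^{-l(w)}a_w+v^{-1}\mathcal L$ involving only the $a_y$ with $y\le w$. These elements form a $\mathbb Z[v^{-1}]$-basis of $\mathcal L$. Write $c_xA_w=\sum_{w'\in\mathbf I}f_{x,w,w'}A_{w'}$, and let $\beta_{x,w,w'}$ be the coefficient of $v^{2a(w')}$ in $f_{x,w,w'}$.

**Theorem 0.5** (Lusztig [L5, 0.5(a), 0.6]).

(a) *For $x\in W$ and $w,w'\in\mathbf I$ we have $f_{x,w,w'}\in v^{2a(w')}\mathbb Z[v^{-1}]$. If $\beta_{x,w,w'}\ne0$ then $x\sim w\sim w'$.*

(b) *The rule $t_x\tau_w=\sum_{w'}\beta_{x,w,w'}\tau_{w'}$ makes $\mathcal M=\bigoplus_{w\in\mathbf I}\mathbb Z\tau_w$ a unital $J$-module.*

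We prove the comparison in §1 and §2, and deduce the theorem in §3.

**0.6.** The framework is that of [LV2]. The flips, the operation $\circ$, the character $\chi'$, the adjunction 1.3 and the three-step filtration in 2.1 all appear there. The deduction in §3 is a condensed form of [L5, §1].

The simplification lies in how traces are computed. In [LV2] they are taken on finite-dimensional quotients of Hom spaces, so module structures must be followed through reductions modulo two different ideals and through completions. We take the graded trace on the whole Hom space and divide by the graded trace on the polynomial ring, as in Molien's formula. We then need only filtrations of vector spaces, whose subquotients are identified by a dimension count (a familiar device, compare [LV2, 4.4]).

The same calculation applies to both variables of Hom. This gives bar invariance without any duality functor, in the manner of Soergel's two characters $h_\Delta,h_\nabla$ in [S]. Like [LV2], we rely on the theorem of Elias and Williamson.

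**0.7.** *Notation.* For a graded real vector space $G$ we put $G(n)^i=G^{i+n}$ and $\dim G=\sum_i(\dim G^i)v^{-i}$. Graded traces are defined in the same way.

We call $f$ a *signed form* of $g$ if $g=g_++g_-$ and $f=g_+-g_-$ for some $g_\pm\in\mathbb N[v,v^{-1}]$. For example, the graded trace of an involution of a finite-dimensional $G$ is a signed form of $\dim G$.

## 1. Bimodules with a flip

**1.1.** Let $m_{st}$ be the order of $st$, let $C=(-2\cos(\pi/m_{st}))_{s,t\in S}$, and let $Z\subset\mathbb R^S$ be the kernel of $C$. Put $V=Z\oplus\bigoplus_s\mathbb R\alpha_s$. Let $W$ act on $V$ by
$$s(\alpha_t)=\alpha_t-C_{st}\alpha_s,\qquad s(\zeta)=\zeta-\zeta_s\alpha_s\quad(\zeta\in Z),$$
and let $*$ act through its permutation of $S$. Both $V$ and its dual are reflection faithful representations of the kind constructed in [S, 2.1].

Let $R$ be the symmetric algebra of $V$, with $V$ in degree $2$. The $s$-invariants $R^s$ satisfy $R=R^s\oplus\alpha_sR^s$. Bimodules over $R$ are assumed graded and finitely generated. We write $BB'$ for $B\otimes_RB'$, and $\operatorname{Hom}(B,B')$ for the graded space of bimodule maps of all degrees. For a graded free $R$-module $G$ put $\operatorname{rk}G=\dim G/\dim R$.

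For $x\in W$, let $R_x$ be $R$ with the usual left action and the right action $m\cdot r=m\,x(r)$. Put $B_s=R\otimes_{R^s}R(1)$. *Soergel bimodules* are the direct summands of finite sums of shifts of products of the $B_s$. We use the following results of Soergel [S, 1.10, 5.3, 5.15, 6.16] and Elias–Williamson [EW, Theorems 1.1, 3.6].

(a) *The indecomposable Soergel bimodules are the $B_x(n)$, with $x\in W$ and $n\in\mathbb Z$. The rule $[B_x(n)]=v^n\dot c_x$ identifies their split Grothendieck ring with $\mathcal H$. The degree $0$ endomorphisms of $B_x$ are the scalars.*

(b) *If $U$ is a Soergel bimodule, then $\operatorname{Hom}(R_x,U)$ and $\operatorname{Hom}(U,R_x)$ are graded free left $R$-modules, and*
$$\sum_x\operatorname{rk}\operatorname{Hom}(R_x,U)\,\dot T_x=[U],\qquad\sum_x\operatorname{rk}\operatorname{Hom}(U,R_x)\,\dot T_x=\overline{[U]}.$$

**1.2.** For a bimodule $B$, let $B^\sharp$ be the same graded space with the actions $r\cdot m\cdot r'=r'^*mr^*$. We have $(BB')^\sharp\cong B'^\sharp B^\sharp$ and $B_s^\sharp\cong B_{s^*}$. Hence $\sharp$ induces the antiautomorphism of $\mathcal H$ with $\dot c_s\mapsto\dot c_{s^*}$, and so $B_x^\sharp\cong B_{x^{*-1}}$.

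A *flip* on a bimodule $U$ is a linear involution $\kappa$ of degree $0$ such that $\kappa(rmr')=r'^*\kappa(m)r^*$. A *flipped bimodule* is a bimodule with a flip. We write $U^-$ for $U$ with its flip negated. We need three constructions.

- For $y\in\mathbf I$, the bimodule $R_y$ has the flip $\theta_y(r)=y(r^*)$. It is the only flip fixing $1$.
- The *double* $D(B)=B\oplus B^\sharp$ has the flip exchanging the two summands.
- If $U$ is flipped, then $B\circ U=BUB^\sharp$ has the flip $b\otimes m\otimes b'\mapsto b'\otimes\kappa(m)\otimes b$.

Directly from the definitions,
$$\begin{gathered}
(BB')\circ U\cong B\circ(B'\circ U),\qquad B(n)\circ U=(B\circ U)(2n),\\
(B\oplus B')\circ U\cong(B\circ U)\oplus(B'\circ U)\oplus D(BUB'^\sharp).
\end{gathered}\tag{a}$$

For flipped $N,U$, let $\langle N,U\rangle\in\mathbb Z((v^{-1}))$ be the graded trace of the involution $g\mapsto\kappa g\kappa$ of $\operatorname{Hom}(N,U)$. This pairing is additive in each argument, changes sign if one flip is negated, and vanishes if one argument is a double. Also $\langle N,U(1)\rangle=\langle N(-1),U\rangle=v\langle N,U\rangle$.

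(b) *Let $E,U$ be flipped, and let $E$ have a finite flip-stable filtration with subquotients $E_j$. If $\dim\operatorname{Hom}(U,E)=\sum_j\dim\operatorname{Hom}(U,E_j)$, then $\langle U,E\rangle=\sum_j\langle U,E_j\rangle$. The same holds with the two arguments interchanged.*

Indeed, by left exactness $\operatorname{Hom}(U,E)$ has a stable filtration whose subquotients embed in the spaces $\operatorname{Hom}(U,E_j)$, compatibly with the involutions. The hypothesis forces these embeddings to be bijective. The argument for $\operatorname{Hom}(E,U)$ is the same.

**1.3.** Fix $s\in S$ and put $\alpha=\alpha_s$, so that $\alpha^*=\alpha_{s^*}$. Flips make sense on $(R^s,R^{s^*})$-bimodules as well. For such a flipped bimodule $N$, put
$$\Theta N=R\otimes_{R^s}N\otimes_{R^{s^*}}R\,(2),$$
with the flip $r\otimes m\otimes r'\mapsto r'^*\otimes\kappa(m)\otimes r^*$. If $N$ is a flipped $R$-bimodule, then $\Theta N\cong B_s\circ N$.

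(a) *For flipped $R$-bimodules $N,U$ we have $\operatorname{Hom}(\Theta N,U)\cong\operatorname{Hom}(N,\Theta U)$ as graded spaces with involution.*

To see this, let $\psi:N\to U$ be an $(R^s,R^{s^*})$-linear map of degree $i$. It gives maps of degree $i+2$ on both sides, namely $r\otimes m\otimes r'\mapsto r\psi(m)r'$ and
$$m\mapsto\alpha\otimes\psi(m)\otimes\alpha^*+1\otimes\psi(\alpha m)\otimes\alpha^*+\alpha\otimes\psi(m\alpha^*)\otimes1+1\otimes\psi(\alpha m\alpha^*)\otimes1.$$
Since $R=R^s\oplus\alpha R^s=R^{s^*}\oplus\alpha^*R^{s^*}$, every element of either Hom space comes from a unique $\psi$. On both sides the involution corresponds to $\psi\mapsto\kappa\psi\kappa$.

**1.4.** For $y\in\mathbf I$, let $\delta_y\in1+u^{-1}\mathbb Z[[u^{-1}]]$ be the graded trace of $\theta_y$ on $R$. For a flipped Soergel bimodule $U$ define
$$\chi(U)=\sum_{y\in\mathbf I}(-1)^{l(y)}\frac{\langle R_y,U\rangle}{\delta_y}\,a_y,\qquad\chi'(U)=\sum_{y\in\mathbf I}\frac{\langle U,R_y\rangle}{\delta_y}\,a_y.$$

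(a) *The coefficient of $a_y$ in $\chi(U)$ (resp. $\chi'(U)$) is a signed form of the coefficient of $\dot T_y$ in $[U]$ (resp. $\overline{[U]}$). In particular $\chi(U)$ and $\chi'(U)$ lie in $M$.*

Let $G$ be $\operatorname{Hom}(R_y,U)$ or $\operatorname{Hom}(U,R_y)$. Its involution $\iota$ satisfies $\iota(rg)=\theta_y(r)\iota(g)$. Choose an $\iota$-stable graded complement $G_0$ to $VG$ in $G$. As $G$ is free, $G=R\otimes G_0$, and $\iota$ acts as $\theta_y\otimes\iota$. So the trace on $G$ is $\delta_y$ times the trace on $G_0$. Since $\dim G_0=\operatorname{rk}G$, (a) follows from 1.1(b).

Note that $\chi(U(1))=v\chi(U)$, that $\chi'(U(1))=v^{-1}\chi'(U)$, and that $\chi(R_1)=\chi'(R_1)=a_1$.

## 2. The characters and the basis $(A_w)$

**2.1.** In 2.1–2.3 we fix $s\in S$ and an $s$-pair $(y,z)$, with $k=l(z)-l(y)$. We construct a flipped bimodule $E$ with the following properties.

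(a) *If $k=2$, then $\Theta R_y\cong\Theta R_z\cong E$ and $\delta_y=\delta_z$. If $k=1$, then*
$$\Theta R_y\cong E(1)\oplus E(-1),\qquad\Theta R_z\cong E(1)\oplus E(-1)^-,$$
*and $\delta_y=(1+u^{-1})\delta$, $\delta_z=(1-u^{-1})\delta$ for an invertible series $\delta$.*

(b) *$E$ has two flip-stable filtrations whose subquotients, starting from the submodule, are as follows.*

| | first filtration | second filtration |
|---|---|---|
| $k=2$ | $R_y(-2),\ D(R_{sy}),\ R_z(2)$ | $R_z(-2),\ D(R_{sy}),\ R_y(2)$ |
| $k=1$ | $R_y(-1),\ R_z(1)$ | $R_z(-1)^-,\ R_y(1)$ |

Suppose first that $k=2$. Then $\theta_z=s\theta_ys$, so $\delta_y=\delta_z$, and $r\mapsto s(r)$ is an isomorphism $R_y\to R_z$ of flipped $(R^s,R^{s^*})$-bimodules. Thus (a) holds with $E=\Theta R_y$.

The multiplication map $B_s\to R(1)$ has kernel $K\cong R_s(-1)$, generated by $\alpha\otimes1-1\otimes\alpha$. All three bimodules are free on each side. So for $q\in\{y,z\}$ the flip-stable filtration
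$$K\circ R_q\ \subset\ KR_qB_s^\sharp+B_sR_qK^\sharp\ \subset\ B_s\circ R_q\cong E$$
has subquotients $R_{sqs^*}(-2)$, $R_{sq}\oplus R_{qs^*}$ and $R_q(2)$. The flip fixes the generators of the two outer terms and exchanges the two middle summands. Taking $q=z$ and then $q=y$ gives (b).

Suppose now that $k=1$. From $ys^*y^{-1}=s$ and $ys^*>y$ we get $y(\alpha^*)=\alpha$, hence $z(\alpha^*)=-\alpha$. The maps $y$ and $z$ agree on $R^{s^*}$ and carry it onto $R^s$. So the subspace $R^s$ of $R_y$ and the subspace $R^s$ of $R_z$ are the same flipped $(R^s,R^{s^*})$-bimodule, which we call $Q$.

We have $R=Q\oplus\alpha Q$, $\theta_y(\alpha)=\alpha$ and $\theta_z(\alpha)=-\alpha$. This gives (a), with $E=(\Theta Q)(-1)$ and with $\delta$ the graded trace of the flip on $Q$.

As a left $R$-module, $E$ is free on $e=1\otimes1\otimes1$ and $e\alpha^*$. The flip fixes $e$ and exchanges $\alpha e$ with $e\alpha^*$. The inclusions of $Q$ in $R_z$ and in $R_y$ induce flip-compatible surjections $E\to R_z(1)$ and $E\to R_y(1)$. Their kernels are free on $\xi_+$ and $\xi_-$ respectively, where $\xi_\pm=\alpha e\pm e\alpha^*$. These elements have degree $1$ and satisfy
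$$\xi_\pm\alpha^*=\pm\alpha\xi_\pm,\qquad\xi_\pm r=y(r)\xi_\pm\ \ (r\in R^{s^*}),\qquad\kappa(\xi_\pm)=\pm\xi_\pm.$$
The kernels are therefore $R_y(-1)$ and $R_z(-1)^-$, which proves (b).

**2.2.** Let $U$ be a flipped Soergel bimodule. We claim that
$$\langle U,E\rangle=v^{-k}\langle U,R_y\rangle+v^k\langle U,R_z\rangle,\tag{a}$$
$$\langle E,U\rangle=v^{-k}\langle R_y,U\rangle+(-v)^k\langle R_z,U\rangle.\tag{b}$$

Put $n_x=\operatorname{rk}\operatorname{Hom}(U,R_x)$. By 1.3(a) and 1.1(b), the quotient $\dim\operatorname{Hom}(U,\Theta R_y)/\dim R$ is the coefficient of $\dot T_y$ in $\dot c_s\big(\sum_xn_x\dot T_x\big)\dot c_{s^*}$.

Now $\dot c_s\dot T_x$ equals $v^{-1}(\dot T_x+\dot T_{sx})$ if $sx>x$, and $v(\dot T_x+\dot T_{sx})$ if $sx<x$; similarly on the right. So this coefficient is
$$v^{-2}n_y+n_{sy}+n_{ys^*}+v^2n_z\quad(k=2),\qquad(v+v^{-1})(v^{-1}n_y+vn_z)\quad(k=1).$$
In view of 2.1(a), this says that the first filtration in 2.1(b) satisfies the hypothesis of 1.2(b) for $\operatorname{Hom}(U,E)$. The double contributes nothing to the trace, and (a) follows.

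With $n_x=\operatorname{rk}\operatorname{Hom}(R_x,U)$, the same expressions give $\dim\operatorname{Hom}(\Theta R_y,U)/\dim R$. Shifts in the first argument of Hom count with the opposite sign. So now the second filtration satisfies the hypothesis of 1.2(b) for $\operatorname{Hom}(E,U)$, and (b) follows.

**Proposition 2.3.** *For every flipped Soergel bimodule $U$ we have $\chi(B_s\circ U)=c_s\chi(U)$ and $\chi'(B_s\circ U)=c_s\chi'(U)$.*

Let $m_y,m_z$ be the coefficients of $a_y,a_z$ in the character of $U$ under consideration. By 0.4(a), we must show that $a_y$ and $a_z$ both occur in the character of $\Theta U$ with coefficient
$$u^{-1}m_y+um_z\quad(k=2),\qquad(1+u^{-1})m_y+(u-1)m_z\quad(k=1).$$
Put $F=\langle U,E\rangle$ in the case of $\chi'$, and $F=(-1)^{l(y)}\langle E,U\rangle$ in the case of $\chi$. In both cases 2.2 reads
$$F=v^{-k}\delta_ym_y+v^k\delta_zm_z.$$

Move $\Theta$ to the other argument by 1.3(a), and apply 2.1(a). If $k=2$, both coefficients equal $F/\delta_y=u^{-1}m_y+um_z$.

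If $k=1$, the coefficients are $(v+v^{-1})F/\delta_y$ and $(v-v^{-1})F/\delta_z$. (For $\chi$, the factor $v^{-1}-v$ from $\langle\Theta R_z,U\rangle$ is reversed by the sign $(-1)^{l(z)}=-(-1)^{l(y)}$.) Both equal
$$vF/\delta=(1+u^{-1})m_y+(u-1)m_z.$$
This proves the proposition. It extends as follows.

(a) *For every Soergel bimodule $B$ we have $\chi(B\circ U)=\Phi([B])\chi(U)$.*

By 1.2(a), both sides are additive in $B$ and are multiplied by $u$ when $B$ is replaced by $B(1)$. By the proposition they agree when $B$ is a product of bimodules $B_s$. The classes of these products span $\mathcal H$, so (a) follows.

**2.4.** Let $w\in\mathbf I$. View an isomorphism $B_w^\sharp\to B_w$ as a linear map $\kappa$ of $B_w$. By 1.1(a), $\kappa^2$ is a nonzero scalar. By 1.1(b), the degree $l(w)$ part of $\operatorname{Hom}(R_w,B_w)$ is a line. The map $g\mapsto\kappa g\theta_w$ acts on it by a real number $\mu$ with $\mu^2=\kappa^2$.

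We equip $B_w$ with the flip $(-1)^{l(w)}\kappa/\mu$. Then $a_w$ has coefficient $v^{-l(w)}$ in $\chi(B_w)$.

(a) *Let $U$ be a flipped Soergel bimodule, with $[U]=\sum_xg_x\dot c_x$. There are signed forms $g'_w$ of $g_w$, for $w\in\mathbf I$, such that*
$$\chi(U)=\sum_wg'_w\chi(B_w),\qquad\chi'(U)=\sum_w\overline{g'_w}\,\chi'(B_w).$$

Flipped bimodules are finitely generated graded modules over $(R\otimes R)\rtimes\mathbb Z/2$, so the Krull–Schmidt theorem applies to them. The map $(m,m')\mapsto(m+\kappa m',m-\kappa m')$ is an isomorphism $D(U)\to U\oplus U^-$. Hence $U$ is a summand of a sum of doubles $D(B_x(n))$.

If $x\in\mathbf I$, such a double is $B_x(n)\oplus B_x(n)^-$, by the same isomorphism. If $x\notin\mathbf I$, it is indecomposable, because neither $B_x$ nor $B_x^\sharp$ admits a flip. Thus $U$ is a direct sum of objects $B_w(n)$ and $B_w(n)^-$ with $w\in\mathbf I$, and of doubles $D(B_x(n))$ with $x\notin\mathbf I$. This gives (a).

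**2.5.** We show:

(a) *$\chi(B_w)=A_w$ for all $w\in\mathbf I$.*

Put $b_w=\chi(B_w)$. By 1.4(a) and the degree bound for $P_{y,w}$, we have
$$b_w\in v^{-l(w)}a_w+v^{-1}\mathcal L,\qquad\chi'(B_w)\in\mathcal L.$$
Moreover $b_w$ involves only the $a_y$ with $y\le w$, so the $b_w$ form a basis of $M$.

Let $\sigma:M\to M$ be the antilinear map with $\sigma(b_w)=\chi'(B_w)$. By 2.4(a), $\sigma(\chi(U))=\chi'(U)$ for every flipped Soergel bimodule $U$. Taking $U=R_1$ gives $\sigma(a_1)=a_1$. Taking $U=B_s\circ B_w$ and using 2.3 gives $\sigma(c_sb_w)=c_s\sigma(b_w)$. By 0.4, $\sigma$ is the bar operator.

Write $b_w-A_w=\sum_yp_yA_y$, with $p_y\in v^{-1}\mathbb Z[v^{-1}]$. Applying the bar operator, we find that $\sum_y\overline{p_y}A_y=\chi'(B_w)-A_w$ lies in $\mathcal L$. Hence every $p_y$ is zero, and (a) is proved.

**Corollary 2.6.** *Let $X\subset W$ be finite and let $w,w'\in\mathbf I$. Then $\sum_{x\in X}f_{x,w,w'}$ is a signed form of the coefficient of $\dot c_{w'}$ in*
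$$\Big(\sum_{x\in X}\dot c_x\Big)\,\dot c_w\,\Big(\sum_{x\in X}\dot c_{x^{*-1}}\Big).$$

Take $U=\big(\bigoplus_{x\in X}B_x\big)\circ B_w$. The displayed product is $[U]$, and $\chi(U)=\sum_{x\in X}c_xA_w$ by 2.3(a) and 2.5(a). Now apply 2.4(a).

## 3. Proof of Theorem 0.5

**3.1.** For $x,x'\in W$ and $w,w'\in\mathbf I$, the coefficient of $\dot c_{w'}$ in $\dot c_x\dot c_w\dot c_{x'}$ is $\sum_p\dot h_{x,w,p}\dot h_{p,x',w'}$. By 0.3(a), in each nonzero term $a(x)$ and $a(w)$ are at most $a(p)$, and $a(p)\le a(w')$. So the sum has degree at most $2a(w')$. By 0.3(b), its coefficient at $v^{2a(w')}$ is the coefficient of $t_{w'}$ in $t_xt_wt_{x'}$. Corollary 2.6 now gives two statements.

(a) *We have $f_{x,w,w'}\in v^{2a(w')}\mathbb Z[v^{-1}]$. If $f_{x,w,w'}\ne0$, then $a(x)\le a(w')$ and $a(w)\le a(w')$.*

(b) *For finite $X\subset W$, the integer $\sum_{x\in X}\beta_{x,w,w'}$ is a sum of $n$ terms $\pm1$, where $n$ is the coefficient of $t_{w'}$ in $\big(\sum_{x\in X}t_x\big)t_w\big(\sum_{x\in X}t_{x^{*-1}}\big)$.*

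If $\beta_{x,w,w'}\ne0$, then $t_{w'}$ occurs in $t_xt_wt_{x^{*-1}}$ by (b), so $x\sim w\sim w'$ by 0.3(b). This proves 0.5(a).

**3.2.** Let $x,y\in W$ and $w,w'\in\mathbf I$, and put $i=a(w')$. Comparing coefficients of $A_{w'}$ in $(c_xc_y)A_w=c_x(c_yA_w)$ gives
$$\sum_{p\in W}\Phi(\dot h_{x,y,p})f_{p,w,w'}=\sum_{q\in\mathbf I}f_{y,w,q}f_{x,q,w'}.$$
By 3.1(a), the nonzero terms have $a(p)\le i$ and $a(q)\le i$, so each factor has degree at most $2i$. Taking the coefficient of $v^{4i}$, we obtain
$$\sum_{a(p)=i}\gamma_{x,y,p^{-1}}\beta_{p,w,w'}=\sum_{a(q)=i}\beta_{y,w,q}\beta_{x,q,w'}.$$
By 0.5(a), the restrictions on $p$ and $q$ may be dropped. Thus $(t_xt_y)\tau_w=t_x(t_y\tau_w)$.

**3.3.** Apply 3.1(b) with $X=\mathcal D$. Both outer factors are the unit $1$ of $J$, so $1\tau_w=\pm\tau_w$. By 3.2 we have $1(1\tau_w)=1\tau_w$, so the sign is $+$. This completes the proof of Theorem 0.5.

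**3.4.** Sections 1 and 2 apply without change to any Coxeter group with $S$ finite. Together, 1.4(a) and 2.5(a) show that the coefficient of $a_y$ in $A_w$ is a signed form of $v^{-l(w)}P_{y,w}(u)$. This is the positivity statement for which a proof is outlined in [LV2, 6.3].
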